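\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{A one-sided Serrin condition for local regularity of solutions to the surface growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak solutions of the surface growth model $u_t+u_{xxxx}+\p_{xx}u_x^2=0$ are known to be smooth wherever $u_x\in L^{q'}L^q$ with $1/q+4/q'\leq 1$, $q>1$. We show that for suitable weak solutions it is enough to impose this condition on the negative part of $u_x$ alone (or on the positive part), and that it may even fail by a logarithm. More generally, we find an absolute constant $\eps_0$ such that $u$ is smooth whenever, at every point, its scaled $L^1$ distance from the set of monotone functions is below $\eps_0$ on average over dyadic scales. No bound on the size of $u$ is assumed. At the endpoint $u_x\in L^\infty L^1$ we obtain regularity when one of the two parts of $u_x$ is small, and finitely many singular points at each time in general. We also rule out self-similar blow-up.
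\end{abstract}

\section{Introduction}
This article concerns the surface growth model (SGM)
\begin{equation}\label{SGM}
u_t+u_{xxxx}+\p_{xx}u_x^2=0,
\end{equation}
in which $u$ is the height of a film grown by molecular beam epitaxy, see \citet{SW}. The equation is invariant under the scaling $u\mapsto u(\lambda x,\lambda^4t)$, and its energy is supercritical by the same margin as that of the three-dimensional Navier--Stokes equations (NSE). \citet{BR09,BR12} established local well-posedness in critical spaces and several blow-up criteria. Whether smooth solutions can blow up is not known.

The local theory began with \citet{OR}, who proved a counterpart of the partial regularity theorem of \citet{CKN} for suitable weak solutions, that is, weak solutions obeying a local energy inequality. \citet{Oz} then obtained a counterpart of the criterion of \citet{Serrin}: a weak solution on a cylinder $Q=B\times I$ is smooth there if
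\begin{equation}\label{serrin}
u_x\in L^{q'}(I;L^q(B)),\qquad \frac1q+\frac4{q'}\leq1,\quad q>1.
\end{equation}
He left open the endpoint $q=1$, $q'=\infty$. Later \citet{BOS} showed that a suitable weak solution is smooth where the scaled $L^3$ norm of $u_x$ is small, and that $u_x$ gains integrability where this norm is bounded. Criteria of a similar kind for other power nonlinearities and for forced equations are due to \citet{WHWZ} and \citet{CLW}. As far as we know, every available criterion restricts the size of the solution in a critical or subcritical norm.

Here we show that the size of $u$ need not be restricted at all, provided that one controls how far $u$ is from being monotone in $x$. Let $a_\pm:=\max(\pm a,0)$ and
\begin{equation}\label{kappa}
\kappa_q(t):=\min\left\{\|(u_x(t))_+\|_{L^q(B)},\ \|(u_x(t))_-\|_{L^q(B)}\right\}.
\end{equation}
We prove that a suitable weak solution is smooth on $Q$ if
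\begin{equation}\label{onesided}
\int_I\frac{\kappa_q(t)^{q'}}{\log(\e+\kappa_q(t))}\dd t<\infty,\qquad \frac1q+\frac4{q'}=1,\quad 1<q\leq\infty,
\end{equation}
see Theorem \ref{thm_serrin}. Thus only the slopes of one sign are constrained, this sign may change in time, and the condition is supercritical by a logarithm. A weak solution satisfying \eqref{serrin} is automatically suitable (Corollary \ref{cor_suitable}), so this result contains the criterion \eqref{serrin}. For the NSE, logarithmic improvements of the Serrin condition were given by \citet{CV} and \citet{BV}, among others, and a one-sided condition (on the pressure) by \citet{SS}.

Condition \eqref{onesided} is a special case of a criterion which involves no derivatives. For $g\in L^1(B)$ let
\[
\dist_B(g):=\inf\left\{\|g-h\|_{L^1(B)}\ :\ h\text{ is nondecreasing or nonincreasing on }B\right\},
\]
and for $z=(x,t)$ let
\begin{equation}\label{Theta}
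\D(z,r):=\frac1{r^5}\int_{t-r^4}^t\dist_{(x-r,x+r)}(u(s))\dd s,\qquad
\Theta(z):=\liminf_{J\to\infty}\frac1J\sum_{j=j_0}^J\min\{1,\D(z,2^{-j})\}.
\end{equation}
The quantity $\D$ is scale-invariant, and $\Theta$ does not depend on the choice of the large integer $j_0$. Our main result, Theorem \ref{thm_main}, provides an absolute constant $\eps_0>0$ such that a suitable weak solution is smooth on $Q$ if
\begin{equation}\label{main_cond}
\Theta(z)<\eps_0\qquad\text{for every }z\in Q.
\end{equation}
In other words, to form a singularity the surface has to both rise and fall by a definite amount at a positive proportion of all scales. Note that \eqref{onesided} and \eqref{main_cond} cannot be reduced to the earlier criteria by an embedding. For example, the function $A\tanh(x/(-t)^{1/4})$ lies in the energy class and has $\D\equiv0$, while it violates \eqref{serrin} near the origin and its scaled norms are arbitrarily large when $A$ is large.

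We do not settle the endpoint $u_x\in L^\infty(I;L^1(B))$ in full. We show that in this case there are at most $\eps_0^{-1}\esssup\kappa_1$ singular points at each time, and so none if one of the two parts of $u_x$ is small (Theorem \ref{thm_endpoint}). We also show that there is no self-similar blow-up in the local energy class (Theorem \ref{thm_ss}). These statements correspond to the results of \citet{Neu}, and of \citet{NRS} and \citet{Tsai}, for the NSE.

The proof of the main result is by compactness, in the spirit of \citet{Lin}, \citet{LS} and \citet{OR}. The difficulty is that the oscillation $L$ of $u$ at a scale $r$ can be arbitrarily large. We therefore work on time intervals of length $r^4/L$, borrowing the idea of intrinsic scaling from degenerate parabolic equations \citep{DiB}. The rescaled solution then satisfies
\begin{equation}\label{SGMnu}
U_t+\nu U_{xxxx}+\p_{xx}U_x^2=0
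\end{equation}
with $\nu=1/L$. As $\nu\to0$ the energy inequality ceases to give compactness. However, if $U^2$ is replaced by a convex function $F(U)$ with $F'''>0$, then the nonlinearity itself dissipates, and this yields estimates independent of $\nu$. The same mechanism underlies the exponential Lyapunov functionals of \citet{SW} and \citet{BR09}. In the limit we obtain a monotone solution of a relaxed equation. We blow it up and use its profile at the final time, as \citet{ESS} did for the NSE. In place of backward uniqueness we use the conservation of $\int x^2U_x\dd x$, which prevents a monotone profile from sharpening into a jump.

Section \ref{sec_prelim} collects the facts we need about weak solutions (Section \ref{sec_weak}) and partial regularity (Section \ref{sec_partial}), and contains the estimates that are uniform in $\nu$ (Section \ref{sec_entropy}). In Section \ref{sec_proof} we study the monotone limits (Section \ref{sec_monotone}), deduce a decay lemma (Section \ref{sec_decay}) and iterate it to prove the criterion \eqref{main_cond} (Section \ref{sec_iteration}). The cases $q>1$ and $q=1$ of the Serrin condition are treated in Sections \ref{sec_serrin} and \ref{sec_endpoint}.

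\section{Preliminaries}\label{sec_prelim}
A cylinder is a product $Q=B\times I$ of bounded open intervals, and $L^{p',p}(Q):=L^{p'}(I;L^p(B))$. For $z=(x,t)$ we set
\[
B_r(x):=(x-r,x+r),\qquad Q_r(z):=B_r(x)\times(t-r^4,t),
\]
and we omit the centre when it is the origin. We write $\br{a}:=(1+a^2)^{1/2}$. A function in $L^1$ is called monotone if it has a monotone representative. Monotone functions form a closed subset of $L^1(B)$, and $\dist_B$ is $1$-Lipschitz on $L^1(B)$.

If $g\in W^{1,1}(B_r(x))$ then $g(y)+\int_x^y(g')_-$ and $g(y)-\int_x^y(g')_+$ are monotone in $y$. Using them as competitors we find that
\begin{equation}\label{D_bound}
\D(z,r)\leq\frac1{r^4}\int_{t-r^4}^t\min\left\{\int_{B_r(x)}(u_x(s))_+,\ \int_{B_r(x)}(u_x(s))_-\right\}\dd s.
\end{equation}

\subsection{Weak solutions}\label{sec_weak}
\begin{definition}[Weak and suitable weak solutions]
Let $\nu\in(0,1]$. A \emph{weak solution} of \eqref{SGMnu} on $Q=B\times(t_1,t_2)$ is a distributional solution $U\in L^{\infty,2}(Q)$ with $U_{xx}\in L^2(Q)$. If no equation is specified we mean \eqref{SGM}, that is $\nu=1$. A weak solution $u$ of \eqref{SGM} is \emph{suitable} if
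\begin{equation}\label{LEI}
\frac12\int_Bu(t)^2\phi(t)+\int_{t_1}^t\!\int_Bu_{xx}^2\phi\leq\int_{t_1}^t\!\int_B\left(\frac12(\phi_t-\phi_{xxxx})u^2+(2-u)u_x^2\phi_{xx}-\frac53u_x^3\phi_x\right)
\end{equation}
for every nonnegative $\phi\in C_0^\infty(Q)$ and almost every $t$.
\end{definition}
By interpolation, a weak solution satisfies $U\in L^{10}(Q)$ and $U_x\in L^{10/3}(Q)$. Since \eqref{LEI} does not involve the values of $\phi$ after time $t$, the test function need not vanish near $t_2$. Adding a multiple of the weak formulation to \eqref{LEI} shows that $u-c$ is suitable whenever $u$ is, for any constant $c$. Global suitable weak solutions exist for all initial data in $L^2$, on the torus \citep{OR} and on the line \citep{BOS}.

\subsection{Partial regularity}\label{sec_partial}
We call a point $z$ \emph{regular} if $u_x$ is bounded on some $Q_r(z)$, and \emph{singular} otherwise. This makes sense also for points on the top of the cylinder in which $u$ is defined. Let
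\[
Y(z,r):=\frac1{r^2}\int_{Q_r(z)}|u_x|^3,\qquad E(z,r):=\frac1r\int_{Q_r(z)}u_{xx}^2 .
\]
The next theorem contains the only two results on the SGM that our proofs quote.

\begin{theorem}\label{thm_known}
\begin{enumerate}
\item[(i)] \textup{\citep[part (ii) of the main theorem]{BOS}} There is $\eps_1>0$ such that if $u$ is a suitable weak solution on $Q_r(z)$ and $Y(z,r)<\eps_1$, then $u_x$ is H\"older continuous, and in particular bounded, on $Q_{r/2}(z)$.
\item[(ii)] \textup{\citep[the case $q=q'=\infty$]{Oz}} A weak solution on $Q$ with $u_x\in L^\infty(Q)$ belongs to $C^\infty(Q)$.
\end{enumerate}
\end{theorem}

Suppose that $u$ is suitable on $Q$ and that $z=(x,t)\in Q$ is regular. Then $Y(z,r)<\eps_1$ for some small $r$, and by continuity $Y((x,t+\tau),r)<\eps_1$ for all small $\tau>0$. Hence $u$ is smooth in a full neighbourhood of $z$. In particular the singular points form a relatively closed subset of $Q$.

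The following lemma is due to \citet{OR} for periodic solutions and centred cylinders. We need it for local solutions and up to the final time, so we include a proof.

\begin{lemma}[Size of the singular set]\label{lem_partial}
Let $u$ be a suitable weak solution on $Q=B\times(t_1,t_2)$, and let $S$ be the set of singular points in $B\times(t_1,t_2]$. Then the projections of $S$ onto the $x$-axis and onto the $t$-axis have Lebesgue measure zero.
\end{lemma}
\begin{proof}
We claim that if $Q_r(z)\subset Q$, $E(z,r)\leq1$ and $\theta\in(0,1/2)$, then
\begin{equation}\label{Y_decay}
Y(z,\theta r)\leq C\left(\theta^3+\theta^{-2}E(z,r)^{7/8}\right)(1+Y(z,r)).
\end{equation}
By scaling we take $Q_r(z)=Q_1$ and write $Y,E$ for $Y(0,1),E(0,1)$. Fix $\chi\in C_0^\infty(B_{1/2})$ with $\int\chi=1$, and let $a(t):=\int u(t)\chi$, $b(t):=\int u_x(t)\chi$. Since
\[
\frac{\mathrm d}{\mathrm dt}\int u\psi=-\int u_{xx}\psi''+2\int u_xu_{xx}\psi',\qquad\psi\in C_0^\infty(B_1),
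\]
the total variations of $a$ and $b$ on $(-1,0)$ are at most $C(1+Y)^{1/3}$. Moreover $\int_{-1}^0|b|\leq CY^{1/3}$, and after subtracting a constant from $u$ we have $\int_{-1}^0a=0$. Hence $|a|+|b|\leq C(1+Y)^{1/3}$, and the Poincar\'e inequality gives $\int_{Q_1}|u|^3\leq C(1+Y)$. By \eqref{LEI},
\[
\esssup_{-1/16<t<0}\int_{B_{1/2}}u(t)^2\leq C(1+Y).
\]
Now apply the Gagliardo--Nirenberg inequality on $B_{1/2}$ to the difference between $u(t)$ and its $L^2$ projection onto affine functions. This gives
\[
\|u_x(t)-b(t)\|_{L^3(B_{1/2})}\leq C\|u(t)\|_{L^2(B_{1/2})}^{5/12}\|u_{xx}(t)\|_{L^2(B_{1/2})}^{7/12},
\]
and so $\int_{Q_{1/2}}|u_x-b|^3\leq C(1+Y)^{5/8}E^{7/8}$. As $\int_{Q_\theta}|b|^3\leq C\theta^5(1+Y)$, we obtain \eqref{Y_decay}.

Choose $\theta$ and then $\eps_2\in(0,1)$ so that $C(\theta^3+\theta^{-2}\eps_2^{7/8})\leq\min\{1/2,\eps_1/4\}$. If $E(z,r)\leq\eps_2$ for all small $r$, then iterating \eqref{Y_decay} gives $\limsup_kY(z,\theta^kr)\leq\eps_1/2$, and $z$ is regular by Theorem \ref{thm_known}. Thus, given $\delta\in(0,1)$, every $z\in S$ has a radius $r<\delta$ with $Q_r(z)\subset Q$ and $E(z,r)>\eps_2$. By the Vitali lemma for the metric $\max\{|x-y|,|t-s|^{1/4}\}$, we can select such points $z_i$ and radii $r_i$ so that the cylinders $Q_{r_i}(z_i)$ are disjoint and the balls with centres $z_i$ and radii $5r_i$ cover $S$. Then
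\[
\sum_ir_i\leq\eps_2^{-1}\int_{\bigcup_iQ_{r_i}(z_i)}u_{xx}^2 .
\]
In particular $\sum r_i$ is bounded, so the union has measure $2\sum r_i^5=O(\delta^4)$. The right-hand side therefore tends to zero with $\delta$, and the lemma follows.
\end{proof}

\subsection{Estimates independent of the viscosity}\label{sec_entropy}
\begin{lemma}[Local entropy identity]\label{lem_entropy}
Let $U$ be a weak solution of \eqref{SGMnu} on $Q=B\times(t_1,t_2)$ with $U_x\in L^4_{\rm loc}(Q)$. Let $F\in C^\infty(\RR)$ be such that $G:=F''$, $G'$ and $G''$ are bounded. Then for every $\phi\in C_0^\infty(Q)$ and almost every $t$
\begin{equation}\label{entropy}
\begin{split}
\int_B&F(U(t))\phi(t)+\int_{t_1}^t\!\int_B\left(\nu GU_{xx}^2+\frac{2G'-\nu G''}3U_x^4\right)\phi\\
&=\int_{t_1}^t\!\int_B\left(F(\phi_t-\nu\phi_{xxxx})+(2\nu G-F')U_x^2\phi_{xx}+\frac{4\nu G'-5G}3U_x^3\phi_x\right),
\end{split}
\end{equation}
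where $F$, $G$ and their derivatives are evaluated at $U$.
\end{lemma}
\begin{proof}
We have $U_t=-\mu_{xx}$, where $\mu:=\nu U_{xx}+U_x^2\in L^2_{\rm loc}(Q)$. Let $U_\eps$ be a mollification of $U$ in space and time, and multiply the mollified equation by $F'(U_\eps)\phi$. Since $\p_{xx}U_\eps\to U_{xx}$ in $L^2_{\rm loc}$ and $\p_xU_\eps\to U_x$ in $L^4_{\rm loc}$, the functions $(F'(U_\eps)\phi)_{xx}$ converge in $L^2$ to
\[
(F'\phi)_{xx}=F'\phi_{xx}+2GU_x\phi_x+(GU_{xx}+G'U_x^2)\phi .
\]
Hence $\int_BF(U(t))\phi(t)=\int_{t_1}^t\int_B\big(F\phi_t-\mu(F'\phi)_{xx}\big)$ for almost every $t$. At each time at which $U\in H^2(B)$ we have
\[
F'U_{xx}=(F(U))_{xx}-GU_x^2,\qquad 2GU_xU_{xx}=(GU_x^2)_x-G'U_x^3,\qquad 3GU_x^2U_{xx}=(GU_x^3)_x-G'U_x^4,
\]
and the last formula also holds with $G'$ in place of $G$. Integration by parts therefore gives
\begin{align*}
\int_BU_{xx}(F'\phi)_{xx}&=\int_B\Big(F\phi_{xxxx}-2GU_x^2\phi_{xx}-\tfrac43G'U_x^3\phi_x+\big(GU_{xx}^2-\tfrac13G''U_x^4\big)\phi\Big),\\
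\int_BU_x^2(F'\phi)_{xx}&=\int_B\Big(F'U_x^2\phi_{xx}+\tfrac53GU_x^3\phi_x+\tfrac23G'U_x^4\phi\Big),
\end{align*}
and \eqref{entropy} follows.
\end{proof}

\begin{corollary}\label{cor_suitable}
A weak solution on $Q$ with $u_x\in L^4_{\rm loc}(Q)$ is suitable. If $u_x\in L^{q',q}(Q)$, where $q,q'\in[1,\infty]$ and $1/q+4/q'\leq1$, then $u_x\in L^4(Q)$.
\end{corollary}
\begin{proof}
For the first claim take $F(s)=s^2/2$ in \eqref{entropy}. The second is clear if $q\geq4$. If $q<4$ then $\|u_x\|_{L^4(B)}\leq C\|u_x\|_{L^q(B)}^{1-\theta}\|u_x\|_{H^1(B)}^\theta$ with $\theta=(4-q)/(4+2q)\leq1/2$. The fourth power of the right-hand side is integrable in time, because $4(1-\theta)/q'+2\theta\leq3/4+\theta/2\leq1$.
\end{proof}

\begin{corollary}[Caccioppoli inequality]\label{cor_cacc}
Let $\nu\in(0,1]$, and let $U$ be a weak solution of \eqref{SGMnu} on $B_{2R}(y)\times(-2T,0)$ with $U_x\in L^4_{\rm loc}$. Then for every $m\in\RR$
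\begin{equation}\label{cacc}
\begin{split}
\esssup_{-T<t<0}\int_{B_R(y)}(U(t)-m)^2&+\int_{-T}^0\int_{B_R(y)}\left(\nu U_{xx}^2+\frac{U_x^4}{\br{U-m}^2}\right)\\
&\leq C\int_{-2T}^0\int_{B_{2R}(y)}\left(\frac{(U-m)^2}T+\frac{\br{U-m}^6}{R^4}\right),
\end{split}
\end{equation}
where $C$ is an absolute constant.
\end{corollary}
\begin{proof}
We may take $m=0$. Let $G(s):=3+\arctan s$ and $F(0)=F'(0)=0$. Then
\[
1\leq G\leq5,\qquad \tfrac12s^2\leq F\leq\tfrac52s^2,\qquad|F'|\leq5|s|,\qquad|G''|\leq G'=\br s^{-2},
\]
and in particular $2G'-\nu G''\geq\br s^{-2}$. Take $\phi=\zeta^4$ in \eqref{entropy}, where $\zeta$ is a cutoff function with values in $[0,1]$ which equals $1$ on $B_R(y)\times(-T,0)$, vanishes near the bottom and the sides of the larger cylinder, and satisfies $|\zeta_t|\leq C/T$ and $|\p_x^k\zeta|\leq CR^{-k}$ for $k\leq4$. The integrand on the right-hand side of \eqref{entropy} is at most
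\[
C\left(\frac1T+\frac1{R^4}\right)U^2+\frac C{R^2}\br U\zeta^2U_x^2+\frac CR\zeta^3|U_x|^3\leq\frac16\,\frac{\zeta^4U_x^4}{\br U^2}+C\left(\frac{U^2}T+\frac{\br U^6}{R^4}\right),
\]
by Young's inequality. For $t<0$ the integral of $\zeta^4U_x^4\br U^{-2}$ up to time $t$ is finite, and so this term can be absorbed by the left-hand side.
\end{proof}

\begin{corollary}[Small oscillation]\label{cor_small}
There is $\eps_3\in(0,1)$ with the following property. If $u$ is a weak solution on $Q_r(z)$ with $u_x\in L^4_{\rm loc}(Q_r(z))$, and $\int_{Q_r(z)}|u-c|^6\leq\eps_3r^5$ for some $c\in\RR$, then $z$ is regular.
\end{corollary}
\begin{proof}
We may take $Q_r(z)=Q_1$ and $c=0$. By \eqref{cacc}, $\int_{Q_{1/2}}u_{xx}^2\leq C$. On $B_{1/2}$ we have $\|u_x\|_{L^3}^3\leq C\|u\|_{L^6}^{3/2}\|u_{xx}\|_{L^2}^{3/2}+C\|u\|_{L^6}^3$, and integrating in time gives $Y(0,1/2)\leq C\eps_3^{1/4}$. Since $u$ is suitable, Theorem \ref{thm_known} applies if $\eps_3$ is small.
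\end{proof}

\section{Proof of the main result}\label{sec_proof}
Estimate \eqref{cacc} gives strong compactness for $U$, but only weak compactness for $U_x$. In the limit, $U_x^2$ is therefore replaced by an unknown function $f\geq U_x^2$. We begin by showing that this loss is harmless if the limit is monotone.

\subsection{Monotone solutions of the relaxed equation}\label{sec_monotone}
\begin{proposition}\label{prop_monotone}
Let $\nu\in[0,1]$, $M,K>0$ and $P=B_a\times(-b,0)$. Suppose that $U$ and $f$ have the following properties.
\begin{enumerate}
\item[(a)] $|U|\leq M$ on $P$, and $U(t)$ is monotone for almost every $t$.
\item[(b)] $U_x,f\in L^2_{\rm loc}(P)$, $U_x^2\leq f$, and $U_t+\nu U_{xxxx}+f_{xx}=0$ in the sense of distributions.
\item[(c)] Whenever $|m|\leq M$ and $B_{2R}(y)\times(-2T,0)\subset P$,
\begin{equation}\label{limit_cacc}
\int_{-T}^0\int_{B_R(y)}f^2\leq K\left(\frac1T\int_{-2T}^0\int_{B_{2R}(y)}(U-m)^2+\frac T{R^3}\right).
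\end{equation}
\end{enumerate}
Then there is $c\in\RR$ such that
\[
\liminf_{n\to\infty}\,2^{5n}\int_{Q_{2^{-n}}}|U-c|^6=0.
\]
\end{proposition}
\begin{proof}
We will use a consequence of Helly's selection theorem: if uniformly bounded monotone functions converge in the sense of distributions, then they converge in $L^p_{\rm loc}$ for all $p<\infty$, and the limit is monotone.

\medskip\noindent\emph{Step 1.} Identify the profile at the final time.\medskip

By (c) we may shrink $P$ so that $f\in L^2(P)$. By (a) and (b), after a modification on a null set of times, $U$ extends to a weak-$*$ continuous map from $(-b,0]$ to $L^\infty(B_a)$, and
\begin{equation}\label{integrated}
\int(U(s)-U(t))\psi=\int_s^t\!\int\left(\nu U\psi''''+f\psi''\right)
\end{equation}
for all $-b<s<t\leq0$ and $\psi\in C_0^\infty(B_a)$. Thus $U(t)$ is monotone for every $t\in(-b,0]$. Let $c_\pm\in[-M,M]$ be the limits of $U(x,0)$ as $x\to0^\pm$.

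\medskip\noindent\emph{Step 2.} Blow up at the origin.\medskip

For $\rho=2^{-n}$ let $U^\rho(x,t):=U(\rho x,\rho^4t)$ and $f^\rho(x,t):=\rho^2f(\rho x,\rho^4t)$. These functions satisfy (a)--(c) and \eqref{integrated} with the same $\nu,M,K$, on cylinders which exhaust $\RR\times(-\infty,0)$. In particular, given $R$ and $T$, for all small $\rho$ we have
\begin{equation}\label{f_bound}
\int_{-T}^0\int_{B_R}(U^\rho_x)^4\leq\int_{-T}^0\int_{B_R}(f^\rho)^2\leq K\left(32M^2R+TR^{-3}\right).
\end{equation}
By \eqref{integrated}, for each $\psi\in C_0^\infty(\RR)$ the functions $t\mapsto\int U^\rho(t)\psi$ are equicontinuous on $[-T,0]$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $U^\rho(t)\to W(t)$ in the sense of distributions for every $t\leq0$, and $f^\rho\rightharpoonup g$ in $L^2(B_R\times(-T,0))$ for all $R,T$. Every $W(t)$ is monotone and bounded by $M$. By Helly's theorem and dominated convergence, $U^\rho\to W$ in $L^6(B_R\times(-T,0))$.

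It follows that the pair $(W,g)$ satisfies \eqref{limit_cacc}, \eqref{integrated} and the second inequality in \eqref{f_bound} on $\RR\times(-\infty,0]$, that $W_x\in L^4_{\rm loc}$, and that
\begin{equation}\label{step}
W(x,0)=c_\pm\qquad\text{for }\pm x>0 .
\end{equation}
It suffices to show that $W$ is almost everywhere equal to a constant.

\medskip\noindent\emph{Step 3.} Show that $g$ is small at infinity.\medskip

Fix $t<0$; the implicit constants below may depend on $t$, $M$ and $K$. Let $\chi\in C_0^\infty((1,2))$ with $\int\chi=1$, and take $\psi(x)=R^{-1}\chi(\pm x/R)$ in \eqref{integrated} between the times $t$ and $0$. By \eqref{f_bound} the right-hand side is $O(R^{-2})$ as $R\to\infty$. Since $W(t)$ is monotone and bounded, we deduce from \eqref{step} that
\begin{equation}\label{limits}
W(x,t)\to c_\pm\qquad\text{as }x\to\pm\infty,\text{ for every }t<0 .
\end{equation}
By dominated convergence, $\int_{2t}^0\int_{R<\pm x<5R}(W-c_\pm)^2=o(R)$. Hence \eqref{limit_cacc} with $y=\pm3R$, $T=-t$ and $m=c_\pm$ gives
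\begin{equation}\label{g_small}
\int_t^0\int_{2R<|x|<4R}g^2=o(R)\qquad\text{as }R\to\infty .
\end{equation}

\medskip\noindent\emph{Step 4.} Compute the second moment of $W_x$.\medskip

Let $t<0$ be such that $W(t)\in W^{1,4}_{\rm loc}(\RR)$, which is true for almost every $t$. Let $\sigma\in C_0^\infty(B_4)$ be nonnegative and equal to $1$ on $B_2$, and set $\varphi(x):=x^2\sigma(x/R)$. Since $\varphi(0)=0$, \eqref{step} gives $\int W(0)\varphi'=0$. Thus \eqref{integrated} with $\psi=-\varphi'$ reads
\[
\int W_x(t)\varphi=-\int_t^0\int\left(\nu W\varphi^{(5)}+g\varphi'''\right).
\]
The functions $\varphi'''$ and $\varphi^{(5)}$ are supported in $\{2R\leq|x|\leq4R\}$, where they are $O(R^{-1})$ and $O(R^{-3})$, respectively. As $W_x(t)$ does not change sign, we obtain
\[
\int_{B_{2R}}x^2|W_x(x,t)|\dd x\leq O(R^{-2})+O(R^{-1/2})\left(\int_t^0\int_{2R<|x|<4R}g^2\right)^{1/2}.
\]
By \eqref{g_small} the right-hand side tends to zero as $R\to\infty$. Hence $W(t)$ is constant, and by \eqref{limits} it equals $c_+=c_-$.
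\end{proof}

\subsection{Decay of the oscillation}\label{sec_decay}
The point of the next lemma is that $\eta$ and $N$ do not depend on $\nu$.
\begin{lemma}[Decay lemma]\label{lem_decay}
For every $\delta>0$ there are $\eta\in(0,1]$ and $N\in\mathbb N$ with the following property. Let $\nu\in(0,1]$, and let $U$ be a weak solution of \eqref{SGMnu} on $Q_1$ such that $U_x\in L^4_{\rm loc}(Q_1)$,
\[
\int_{Q_1}U^6\leq1\qquad\text{and}\qquad\int_{-1}^0\dist_{B_1}(U(t))\dd t\leq\eta .
\]
Then there are $n\in\{1,\ldots,N\}$ and $c\in\RR$ such that $\int_{Q_{2^{-n}}}|U-c|^6\leq\delta\,2^{-5n}$.
\end{lemma}
\begin{proof}
Suppose that for each $k$ there is a counterexample $(\nu_k,U_k)$ with $\eta=1/k$ and $N=k$. We pass to subsequences without relabelling, and we may assume that $\nu_k\to\nu\in[0,1]$.

\medskip\noindent\emph{Step 1.} Extract a limit.\medskip

Let $P_0:=B_{1/2}\times(-1/2,0)$ and $V_k:=\p_xU_k$. By \eqref{cacc},
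\begin{equation}\label{uniform}
\|U_k\|_{L^{\infty,2}(P_0)}^2+\int_{P_0}\frac{V_k^4}{\br{U_k}^2}\leq C .
\end{equation}
Hence
\[
\int_{P_0}|V_k|^3\leq\left(\int_{P_0}\frac{V_k^4}{\br{U_k}^2}\right)^{3/4}\left(\int_{P_0}\br{U_k}^6\right)^{1/4}\leq C,
\]
and by the equation $\p_tU_k$ is bounded in $L^{3/2}((-1/2,0);W^{-3,3/2}(B_{1/2}))$. By the Aubin--Lions lemma we may assume that
\[
U_k\to U\ \text{ in }L^3(P_0),\qquad V_k\rightharpoonup U_x\ \text{ in }L^3(P_0),\qquad V_k^2\rightharpoonup f\ \text{ in }L^{3/2}(P_0).
\]
Then $U_t+\nu U_{xxxx}+f_{xx}=0$, and $U_x^2\leq f$ by convexity.

By \eqref{uniform}, the functions $H_k:=\br{U_k}^{1/2}$ are bounded in $L^{\infty,4}(P_0)$ and $\p_xH_k$ is bounded in $L^4(P_0)$. On $B_{1/2}$ we have $\|H\|_{L^\infty}\leq C\|H\|_{L^4}^{3/4}\|H\|_{W^{1,4}}^{1/4}$, and so $\int H^{20}\leq C\|H\|_{L^4}^{16}\|H\|_{W^{1,4}}^4$. Thus $U_k$ is bounded in $L^{10}(P_0)$, and consequently
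\begin{equation}\label{L6}
U_k\to U\quad\text{in }L^6(P_0).
\end{equation}

\medskip\noindent\emph{Step 2.} Apply Proposition \ref{prop_monotone} on $P:=B_{1/4}\times(-1/2,0)$.\medskip

Since $\dist_{B_{1/2}}(U_k(t))\leq\dist_{B_1}(U_k(t))$, we have $\int_{-1/2}^0\dist_{B_{1/2}}(U(t))\dd t=0$. Thus $U(t)$ is monotone on $B_{1/2}$ for almost every $t$. Its values on $B_{1/4}$ lie between its means over $(-1/2,-1/4)$ and $(1/4,1/2)$, so \eqref{uniform} gives $|U|\leq M$ on $P$ for some $M$. This is (a).

For $|m|\leq M$ we have $\br{U_k-m}^{-1}\to\br{U-m}^{-1}$ in $L^3(P)$, and hence $V_k^2\br{U_k-m}^{-1}\to f\br{U-m}^{-1}$ in the sense of distributions. Let $B_{2R}(y)\times(-2T,0)\subset P$. We pass to the limit in \eqref{cacc}, using the lower semicontinuity of the $L^2$ norm on the left and \eqref{L6} on the right, and obtain
\[
\int_{-T}^0\int_{B_R(y)}\frac{f^2}{\br{U-m}^2}\leq C\int_{-2T}^0\int_{B_{2R}(y)}\left(\frac{(U-m)^2}T+\frac{\br{U-m}^6}{R^4}\right).
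\]
Since $|U-m|\leq2M$, this is (c). In the same way \eqref{uniform} gives $f\in L^2(P)$, which completes (b).

Proposition \ref{prop_monotone} now provides $c$ and $n\geq2$ with $\int_{Q_{2^{-n}}}|U-c|^6<\delta\,2^{-5n}$. By \eqref{L6} the same inequality holds for $U_k$ when $k$ is large. This is a contradiction as soon as $k\geq n$.
\end{proof}

\subsection{The regularity criterion}\label{sec_iteration}
We fix $\eta$ and $N$ from Lemma \ref{lem_decay} with $\delta:=2^{-10}\eps_3$, and we set
\[
\eps_0:=\frac\eta{N+2}.
\]
We first prove a criterion at a single point $z$. Its $L^4_{\rm loc}$ assumption refers to the open cylinder only, so it holds for any solution that is smooth before the time of $z$.

\begin{theorem}[Regularity at a point]\label{thm_point}
Let $u$ be a weak solution of the SGM on $Q_R(z)$ with $u_x\in L^4_{\rm loc}(Q_R(z))$. If $\Theta(z)<\eps_0$ then $z$ is regular.
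\end{theorem}
\begin{proof}
We take $z=0$, assume that this point is singular, and show that $\Theta(0)\geq\eps_0$. Let $r_j:=2^{-j}$ and fix $j_0$ with $r_{j_0}\leq R$. We call a pair $(j,L)$, where $j\geq j_0$ and $L\geq1$, \emph{admissible} if
\begin{equation}\label{admissible}
\int_{-r_j^4/L}^0\int_{B_{r_j}}|u-c|^6\leq(Lr_j)^5\qquad\text{for some }c\in\RR .
\end{equation}
Since $u\in L^6(Q_R)$, the pair $(j_0,L_0)$ is admissible for some large $L_0$. If $(j,L)$ is admissible then so is $(j+1,2L)$, because the domain of integration shrinks and the right-hand side is unchanged. We call $j$ \emph{good} if $\D(0,r_j)\leq\eta$, and \emph{bad} otherwise.

\medskip\noindent\emph{Step 1.} Show that if $(j,L)$ is admissible and $j$ is good, then $L>2$ and $(j',L/2)$ is admissible for some $j'$ with $j<j'\leq j+N+1$.\medskip

With $c$ as in \eqref{admissible}, the function
\[
U(x,t):=L^{-1}\left(u(r_jx,r_j^4t/L)-c\right)
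\]
is a weak solution of \eqref{SGMnu} on $Q_1$ with $\nu=1/L$. It satisfies $U_x\in L^4_{\rm loc}(Q_1)$ and $\int_{Q_1}U^6\leq1$. In its distance from monotone functions, the factor $L^{-1}$ in the amplitude cancels against the factor $L$ from the change of time:
\[
\int_{-1}^0\dist_{B_1}(U(t))\dd t=\frac1{r_j^5}\int_{-r_j^4/L}^0\dist_{B_{r_j}}(u(s))\dd s\leq\D(0,r_j)\leq\eta .
\]
Lemma \ref{lem_decay} therefore gives $n\leq N$ and $c'\in\RR$ with
\[
\int_{-r_{j+n}^4/L}^0\int_{B_{r_{j+n}}}|u-c'|^6\leq\delta(Lr_{j+n})^5 .
\]
Let $j':=j+n+1$ and $L':=\max\{1,L/2\}$. Then $r_{j'}^4/L'\leq r_{j+n}^4/L$ and $Lr_{j+n}\leq4L'r_{j'}$, and so
\[
\int_{-r_{j'}^4/L'}^0\int_{B_{r_{j'}}}|u-c'|^6\leq\eps_3(L'r_{j'})^5 .
\]
If $L'=1$ then the origin is regular by Corollary \ref{cor_small}, contrary to our assumption. Hence $L'=L/2>1$, and $(j',L/2)$ is admissible.

\medskip\noindent\emph{Step 2.} Count the bad scales.\medskip

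Starting from $(j_0,L_0)$ we define admissible pairs $(j_k,L_k)$ inductively. If $j_k$ is bad we let $(j_{k+1},L_{k+1}):=(j_k+1,2L_k)$. If $j_k$ is good we take the pair given by Step 1.

Given $J\geq j_0$, let $k$ be the first index with $j_k>J$. Suppose that $k_g$ of the numbers $j_0,\ldots,j_{k-1}$ are good and $k_b$ are bad. Then $1\leq L_k=2^{k_b-k_g}L_0$, so $k_g\leq k_b+\log_2L_0$, and
\[
J-j_0<k_b+(N+1)k_g\leq(N+2)k_b+(N+1)\log_2L_0 .
\]
Each bad scale contributes at least $\eta$ to the sum in \eqref{Theta}. Therefore
\[
\sum_{j=j_0}^J\min\{1,\D(0,r_j)\}\geq\eta k_b\geq\eps_0\left(J-j_0-(N+1)\log_2L_0\right).
\]
Dividing by $J$ and letting $J\to\infty$ gives $\Theta(0)\geq\eps_0$.
\end{proof}

We do not know whether every suitable weak solution satisfies \eqref{cacc}. Partial regularity lets us avoid this question, since it is enough to consider an earliest singular point.

\begin{theorem}[Main result]\label{thm_main}
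Let $u$ be a suitable weak solution of the SGM on a cylinder $Q$. If $\Theta(z)<\eps_0$ for every $z\in Q$, then $u\in C^\infty(Q)$.
\end{theorem}
\begin{proof}
Let $S$ be the set of singular points in $Q=B\times I$. Recall that $S$ is relatively closed and that $u$ is smooth on $Q\setminus S$. Suppose that $(x_*,t_*)\in S$. By Lemma \ref{lem_partial} there are $x_1,x_2\in B$ and $s\in I$ with $x_1<x_*<x_2$ and $s<t_*$, such that $S$ meets none of the lines $\{x=x_1\}$, $\{x=x_2\}$, $\{t=s\}$.

The set $S\cap([x_1,x_2]\times[s,t_*])$ is compact and nonempty. Let $z_0=(x_0,t_0)$ be a point of this set with the smallest time coordinate. Then $x_1<x_0<x_2$ and $t_0>s$, so $u$ is smooth on $Q_R(z_0)$ for small $R$. By Theorem \ref{thm_point} the point $z_0$ is regular, a contradiction.
\end{proof}

\subsection{The one-sided Serrin condition}\label{sec_serrin}
\begin{theorem}[One-sided local Serrin condition]\label{thm_serrin}
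Let $u$ be a suitable weak solution of the SGM on $Q=B\times I$. Let $q\in(1,\infty]$ and $1/q+4/q'=1$, and let $\kappa_q$ be given by \eqref{kappa}. If
\[
\int_I\frac{\kappa_q(t)^{q'}}{\log(\e+\kappa_q(t))}\dd t<\infty
\]
then $u\in C^\infty(Q)$. In particular $u\in C^\infty(Q)$ if $(u_x)_-$ or $(u_x)_+$ belongs to $L^{p',p}(Q)$ for some $p>1$ and $p'$ with $1/p+4/p'\leq1$.
\end{theorem}
\begin{proof}
We show that $\Theta(z)=0$ for every $z=(x,t)\in Q$; the constants may depend on $q$. Let $\kappa:=\kappa_q$ and $\lambda_j:=2^{j(1-1/q)}$, so that $\lambda_j^{q'}=2^{4j}$. Fix $\sigma\in(0,1)$. By \eqref{D_bound} and H\"older's inequality, for large $j$,
\begin{equation}\label{split}
\D(z,2^{-j})\leq C\lambda_j^{q'-1}\int_{t-2^{-4j}}^t\kappa\leq C\sigma+Ca_j,\qquad\text{where }a_j:=\lambda_j^{q'-1}\int_{\{\kappa>\sigma\lambda_j\}}\kappa .
\end{equation}
If $\sigma\lambda_n<\kappa\leq\sigma\lambda_{n+1}$ for some $n\geq1$, then $\log(\e+\kappa)\leq Cn$ and
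\[
\sum_{j=1}^n\frac{\lambda_j^{q'-1}}j\leq C\,\frac{\lambda_n^{q'-1}}n\leq C_\sigma\frac{\kappa^{q'-1}}{\log(\e+\kappa)} .
\]
Hence
\[
\sum_{j\geq1}\frac{a_j}j\leq C_\sigma\int_I\frac{\kappa^{q'}}{\log(\e+\kappa)}<\infty,
\]
and Kronecker's lemma gives $J^{-1}\sum_{j\leq J}a_j\to0$. Thus $\Theta(z)\leq C\sigma$ by \eqref{split}. Since $\sigma$ is arbitrary, Theorem \ref{thm_main} applies. For the last claim take $q=p$; then $q'\leq p'$, and so $\kappa_q\in L^{q'}(I)$.
\end{proof}
The $L^q$ norm entered only through the inequality $\int_{B_r(x)}|h|\leq Cr^{1-1/q}\|h\|_{L^q(B)}$. For $1<q<\infty$ the theorem therefore remains true with weak-$L^q$ norms in \eqref{kappa}.

\subsection{The case $q=1$}\label{sec_endpoint}
At the endpoint there is no need to assume suitability.
\begin{theorem}[The endpoint case]\label{thm_endpoint}
Let $u$ be a weak solution of the SGM on $Q=B\times I$ with $u_x\in L^{\infty,1}(Q)$, and let $A:=\esssup_I\kappa_1$.
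\begin{enumerate}
\item[(i)] For each $t\in I$ there are at most $A/\eps_0$ singular points in $B\times\{t\}$. In particular $u\in C^\infty(Q)$ if $A<\eps_0$.
\item[(ii)] If one of the families $\{(u_x(t))_-\}$, $\{(u_x(t))_+\}$, indexed by almost all $t\in I$, is equi-integrable on $B$, then $u\in C^\infty(Q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{cor_suitable}, $u$ is suitable and $u_x\in L^4(Q)$. Hence Theorem \ref{thm_point} gives $\Theta(z)\geq\eps_0$ at every singular point. Let $z_1,\ldots,z_n$ be distinct singular points in $B\times\{t\}$. For small $r$ the cylinders $Q_r(z_i)$ are disjoint, so $\sum_i\D(z_i,r)\leq A$ by \eqref{D_bound}. As the lower limit is superadditive, $n\eps_0\leq\sum_i\Theta(z_i)\leq A$, which proves (i). In case (ii), \eqref{D_bound} shows that $\D(z,r)\to0$ as $r\to0$ for every $z\in Q$, and so $\Theta\equiv0$.
\end{proof}

The simplest candidate for a singularity with $u_x\in L^{\infty,1}$ is a self-similar solution whose profile has bounded variation. The next theorem excludes it, with no assumption on the profile beyond finiteness of the local energy.

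\begin{theorem}[No self-similar blow-up]\label{thm_ss}
If $u(x,t)=U(x/(-t)^{1/4})$ is a weak solution of the SGM on $Q_1$, then $U$ is constant.
\end{theorem}
\begin{proof}
We have $U\in H^2_{\rm loc}(\RR)$, and the functions $V:=U'$ and $\mu:=V'+V^2$ satisfy
\begin{equation}\label{ode}
V'=\mu-V^2,\qquad\mu''=-\tfrac14yV\qquad\text{on }\RR
\end{equation}
in the sense of distributions. Hence they are smooth, and $u$ is smooth and suitable on $Q_1$. Suppose that $V\not\equiv0$. By uniqueness for \eqref{ode}, $V$ does not vanish identically on any interval.

By Lemma \ref{lem_partial} there is a regular point $(x_0,0)$ with $x_0>0$. Since $x_0u_x(x_0,t)=yV(y)$ for $y=x_0/(-t)^{1/4}$, the function $yV(y)$ is bounded on $[0,\infty)$. Thus $h(y):=V(y)+\int_0^yV^2$ has a finite limit as $y\to\infty$, while $h'''=\mu''$ is bounded. By the Landau--Kolmogorov inequality on half-lines, $\mu=h'$ and $\mu'=h''$ tend to zero as $y\to\infty$. From \eqref{ode} we obtain $(\mu'V-\mu^2/2)'=-(y/4+\mu')V^2$, and so for large $y$
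\[
\mu'(y)V(y)-\tfrac12\mu(y)^2=\int_y^\infty\left(\tfrac s4+\mu'(s)\right)V(s)^2\dd s>0 .
\]
In particular $V$ has a constant sign $\sigma\in\{\pm1\}$ near $+\infty$. Let $y_0\geq0$ be the smallest number such that $\sigma V>0$ on $(y_0,\infty)$. Integrating the second equation in \eqref{ode} twice gives
\[
\sigma\mu(y_0)=-\frac14\int_{y_0}^\infty(s-y_0)\,s\,\sigma V(s)\dd s<0 .
\]
If $V(y_0)=0$ then $\sigma V'(y_0)=\sigma\mu(y_0)<0$, which is impossible because $\sigma V>0$ to the right of $y_0$. Hence $y_0=0$ and $V(0)\mu(0)<0$.

The same reasoning applies to the solution $u(-x,t)$, for which $V$ and $\mu$ are replaced by $-V(-y)$ and $\mu(-y)$. It gives $V(0)\mu(0)>0$, a contradiction.
\end{proof}

\section*{Conclusion}
For suitable weak solutions of the SGM, the local Serrin condition needs to be imposed only on the slopes of one sign, and only up to a logarithm, throughout the range $1<q\leq\infty$. Both improvements come from the criterion \eqref{main_cond}, which measures the failure of monotonicity and places no bound on the solution itself.

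Two questions remain. We do not know whether suitability can be dropped from Theorem \ref{thm_serrin}, as it can under the two-sided condition \eqref{serrin}. More importantly, we have not shown that $u_x\in L^{\infty,1}(Q)$ alone implies regularity. By Theorems \ref{thm_endpoint} and \ref{thm_ss}, a counterexample would have finitely many singular points at each time, would concentrate both parts of $u_x$, and could not be self-similar.

There is a specific obstacle to excluding such a solution by the method of \citet{ESS}: backward uniqueness on a half-line fails for the biharmonic heat equation. Indeed, the function
\[
w(x,t):=\int_0^\infty k^3\e^{4k^4t-kx}\sin(kx)\dd k
\]
solves $w_t+w_{xxxx}=0$ and is bounded, together with all its derivatives, on $[1,\infty)\times(-\infty,0]$. At the final time $w(x,0)=\operatorname{Im}\big(6(1-i)^{-4}x^{-4}\big)=0$. For $t<0$, however, $w(\cdot,t)$ is entire and $w_x(0,t)>0$, so it vanishes on no half-line. This suggests that a proof of the full endpoint result will have to use the structure of the nonlinearity, as the proofs of Proposition \ref{prop_monotone} and Theorem \ref{thm_ss} do.

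\end{document}
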